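\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\bK}{\mathbf K}
\newcommand{\bU}{\mathbf U}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{Weyl modules for quantum affinizations\\ of Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
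\maketitle

\section{Introduction}

Let $\fg$ be a symmetrizable Kac--Moody algebra and $\bU_q$ its quantum affinization. This is the quantum loop algebra if $\fg$ is finite-dimensional, and the quantum toroidal algebra if $\fg$ is affine. For each dominant integral weight $\lambda$ there is a largest integrable $\bU_q$-module $W_q(\lambda)$ generated by a vector of weight $\lambda$ that is killed by the raising operators. A ring $A$ of symmetric Laurent polynomials acts on it by endomorphisms, and its fibres $W_q(\bpi)$ over the points $\bpi$ of $A$ are the local Weyl modules. Since they are given by generators and relations, their size could jump at special points.

Chari and Pressley \cite{CP1}, \cite{CP2} showed that this does not happen for $sl_2$: the module $W_q(m)$ is free of rank $2^m$ over $A$, and has an explicit realization. They conjectured that, in types $ADE$, the dimension of $W_q(\bpi)$ is a product of dimensions of fundamental Weyl modules. This is now known for all finite-dimensional $\fg$, by \cite{K}, \cite{BN} in the quantum case and by \cite{CL}, \cite{FL}, \cite{Nao} in the classical case; see also \cite{AK}, \cite{DK}.

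Much less is known when $\fg$ is infinite-dimensional. For symmetric $\fg$, and with a weaker quadratic relation if some $a_{ij}<-1$, Nakajima \cite{N} constructed cyclic integrable modules that are free over $A$; see \cite{HMSW} for a recent integral version of the cyclicity. Such modules only bound the Weyl modules from below. For toroidal Lie algebras, Kodera \cite{Ko} determined the Weyl modules attached to the basic weight, which has level one. We know of no determination of the Weyl modules at higher level or in indefinite type.

In this paper we prove that, for \emph{every} symmetrizable $\fg$ and \emph{every} dominant $\lambda$, the weight spaces of $W_q(\lambda)$ are free of finite rank over $A$, and that the character of $W_q(\bpi)$ is the product of the characters of the fundamental Weyl modules. We realize the dual of $W_q(\lambda)$ by symmetric rational functions, and we compute the fundamental characters. The parameter $q$ can be an indeterminate, a scalar that is not a root of unity, or $1$. In particular, the results apply to quantum toroidal algebras at all levels, and to toroidal Lie algebras other than that of $sl_2$. The proof uses no coproduct, crystal basis or geometry, and it does not assume the finite type case.

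Several of our tools are borrowed. Passing to a dual space of symmetric functions and filtering it by specializations is the method of Feigin and Stoyanovsky \cite{FS}. Wheel conditions and shuffle products come from Feigin and Odesskii \cite{FO}, and their connection with the Serre relations from Enriquez \cite{E} and Ding and Jing \cite{DJ}. Negu\c t \cite{Ne} uses iterated residues of shuffle elements to describe simple modules. Hilbert series of shuffle algebras attached to quivers were recently computed with the help of geometry in \cite{JN}, \cite{MW}. Our realization is similar in form to the main result of \cite{Fr}, and our character formula to those of \cite{Ha}, \cite{KNT}. The main new steps are Lemma~\ref{extend} and Proposition~\ref{basis}.

Roots of unity other than $1$ are not covered. They are the subject of a conjecture in the last section.

\section{Preliminaries and two identities}

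Let $\bK$ be a field of characteristic zero, and let $q\in\bK^\times$ be either $1$ or not a root of unity. Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\fg$, and fix positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$. We write $\alpha_i$ for the simple roots, $Q^+$ for the monoid they generate, $\varpi_i$ for the fundamental weights, and $\lambda_i=\lambda(\alpha_i^\vee)$. Put
\[
q_i=q^{d_i},\qquad q_{ij}=q_i^{-a_{ij}}=q_{ji},\qquad p_i=q_{ii}=q_i^{-2}.
\]
Quantum integers and binomial coefficients in $q_i$ carry a subscript $i$. When a single node $i$ is under discussion we often drop subscripts, writing $q,p$ for $q_i,p_i$.

For $q\ne1$, the algebra $\bU_q$ has generators $x^\pm_{i,r}$ ($r\in\bZ$), and mutually commuting generators $K_i^{\pm1}$, $h_{i,r}$ ($r\neq0$). The remaining relations are
\begin{gather}
K_ix^\pm_{j,r}K_i^{-1}=q_{ij}^{\mp1}x^\pm_{j,r},\qquad
[h_{i,r},x^\pm_{j,s}]=\pm q_i^r\frac{[ra_{ij}]_i}{[r]_i}\,x^\pm_{j,r+s},\notag\\
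[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\frac{\psi^+_{i,r+s}-\psi^-_{i,r+s}}{q_i-q_i^{-1}},\notag\\
x^\pm_{i,r+1}x^\pm_{j,s}-q_{ij}^{\mp1}x^\pm_{i,r}x^\pm_{j,s+1}
=q_{ij}^{\mp1}x^\pm_{j,s}x^\pm_{i,r+1}-x^\pm_{j,s+1}x^\pm_{i,r},\label{quad}\\
\sum_{\sigma\in\Sigma_s}\sum_{k=0}^s(-1)^k\qbin sk_i
x^\pm_{i,r_{\sigma(s)}}\cdots x^\pm_{i,r_{\sigma(k+1)}}\,x^\pm_{j,r}\,
x^\pm_{i,r_{\sigma(k)}}\cdots x^\pm_{i,r_{\sigma(1)}}=0.\label{serre}
\end{gather}
In \eqref{serre}, $i\ne j$ and $s=1-a_{ij}$. The $\psi^\pm_{i,r}$ are given by
\[
\psi_i^\pm(z)=\sum_r\psi^\pm_{i,r}z^{-r}=K_i^{\pm1}\exp\Big(\sum_{r>0}\frac{1-p_i^{\pm r}}{r}\,h_{i,\pm r}z^{\mp r}\Big).
\]
This is the usual definition \cite{H}, with the $h_{i,r}$ rescaled. For $q=1$, we replace $K_i^{\pm1}$ by $h_{i,0}$, and use the relations $[h_{i,r},x^\pm_{j,s}]=\pm a_{ij}x^\pm_{j,r+s}$, $[x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s}$, \eqref{quad} and \eqref{serre}. All $\bU_q$-modules are graded by the weight lattice, and $K_i$ (resp.\ $h_{i,0}$) acts in weight $\mu$ by $q_i^{\mu_i}$ (resp.\ $\mu_i$).

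Let $\bU^\pm$ be the subalgebra generated by the $x^\pm_{i,r}$, and $\bU^0$ that generated by the other generators. We write $\bU^-_\beta$ for the part of $\bU^-$ of weight $-\beta$. By \cite[Theorem 3.2]{H}, multiplication $\bU^-\otimes\bU^0\otimes\bU^+\to\bU_q$ is bijective, $\bU^0$ has only the commutativity relations, and \eqref{quad}, \eqref{serre} are defining relations of $\bU^\pm$. (This is proved over $\mathbf C$, into which $\mathbf Q(q)$ embeds.) The same holds for $q=1$. In that case \eqref{quad} implies that $[x^-_{i,r},x^-_{i,s}]=0$, and that $\operatorname{ad}x^-_{i,r_1}\cdots\operatorname{ad}x^-_{i,r_k}(x^-_{j,r})$ depends on the second indices only through their sum, so the usual proof for Kac--Moody algebras applies.

For $\mathbf i=(i_1,\dots,i_k)\in I^k$, define $x_{\mathbf i}(g)\in\bU^-$, linearly in the Laurent polynomial $g$, by
\[
x_{\mathbf i}(z_1^{r_1}\cdots z_k^{r_k})=x^-_{i_k,r_k}\cdots x^-_{i_1,r_1}.
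\]
We write $x_i(g)$ if all the $i_a$ are equal to $i$. Let $\Lambda_k$ be the ring of symmetric Laurent polynomials in $z_1,\dots,z_k$.

Fix $i$. Write $g\equiv g'$ if $g-g'$ is a sum of terms $(z_{a+1}-pz_a)f$, with $f$ symmetric in $z_a,z_{a+1}$. This relation is preserved by multiplication by $\Lambda_k$, and by \eqref{quad} it implies that $x_i(g)=x_i(g')$.

\begin{lem}\label{hecke}
\textup{(i)} Every $g$ is congruent to an element of $\Lambda_k$. Hence $\bU^-_{k\alpha_i}=x_i(\Lambda_k)$.

\textup{(ii)} Whether expanded in powers of $z$ or of $z^{-1}$,
\[
\sum_{b=0}^k\prod_{a=1}^b\frac{pz-z_a}{z-pz_a}\equiv(1+p+\dots+p^k)\prod_{a=1}^k\frac{z-z_a}{z-pz_a}.
\]
\end{lem}

\begin{proof}
(i) We use a Hecke symmetrizer, as in \cite{CP2}. Let $\sigma_a$ interchange $z_a$ and $z_{a+1}$. The Demazure--Lusztig operators $T_a=1+\frac{z_{a+1}-pz_a}{z_{a+1}-z_a}(\sigma_a-1)$ satisfy the braid relations and $(T_a-1)(T_a+p)=0$, and $T_ag\equiv g$. So $\sum_\sigma p^{-\ell(\sigma)}T_\sigma g$ is fixed by each $T_a$, hence is symmetric, and it is congruent to a non-zero multiple of $g$.

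(ii) After multiplication by $\prod_a(z-pz_a)$, both sides have degree at most one in each $z_a$. A squarefree monomial of degree $j$ is congruent to a multiple of $z_1\cdots z_j$, so it is enough to compare the two sides at $z_a=p^ay$. There, the assertion becomes the telescoping sum
\[
\sum_{b=0}^k\frac{p^b}{(z-p^by)(z-p^{b+1}y)}=\frac{1+p+\dots+p^k}{(z-y)(z-p^{k+1}y)}.\qedhere
\]
\end{proof}

The second identity was conjectured in \cite{E} and proved in \cite{DJ}. We give a short proof of the form we need. Put $\kappa=\prod_{a<b}(z_b-z_a)/(z_b-pz_a)$.

\begin{lem}\label{delta}
Let $E\in\Lambda_s$ and $c=q^{s-1}$. The coefficient of $(z_1\cdots z_s)^{-1}$ in
\[
\sum_{k=0}^s\qbin sk\frac{E\kappa}{\prod_{a\le k}(w-cz_a)\prod_{a>k}(z_a-cw)}
\]
is $E(cw,pcw,\dots,p^{s-1}cw)$. Here the $k$th term is expanded in the region $z_1\ll\dots\ll z_k\ll w\ll z_{k+1}\ll\dots\ll z_s$.
\end{lem}

\begin{proof}
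We can assume that $q$ is an indeterminate and $w=1$. The symmetrizations of $z_1^{r_1}\cdots z_s^{r_s}/\kappa$, for integers $r_1\le\dots\le r_s$, are non-zero multiples of the Hall--Littlewood polynomials, so they span $\Lambda_s$ \cite[III.1--2]{M}. Separating the negative exponents from the others, we can therefore take
\[
E=\sum E'(Z')E''(Z'')\prod_{z\in Z',\,y\in Z''}\frac{y-pz}{y-z}.
\]
The sum is over the splittings of the variables with $|Z'|=j$, the functions $E',E''$ are symmetric, $E''$ is a polynomial, and every exponent in $E'$ is negative.

Consider one splitting and one $k$. If $a<b$, $z_a\in Z'$ and $z_b\in Z''$, the factor linking $z_a$ and $z_b$ cancels against $\kappa$. So if the last variable $z_a$ of $Z'$ has $a>k$, it occurs only with exponents $\le-2$. If the first variable $z_a$ of $Z''$ has $a\le k$, it occurs only with exponents $\ge0$. Thus only $k=j$ and $Z'=\{z_1,\dots,z_j\}$ contribute.

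Extracting coefficients in the order $z_{j+1},\dots,z_s$ gives $E''(c,\dots,p^{s-j-1}c)$. Extracting them in the order $z_j,\dots,z_1$ gives $q^{-j(s-j)}E'(p^{s-j}c,\dots,p^{s-1}c)$. On the other hand, at the point $(c,\dots,p^{s-1}c)$ only one term of $E$ survives, that in which $Z'$ consists of the last $j$ entries. Its product of fractions is $q^{-j(s-j)}\qbin sj$.
\end{proof}

\section{The modules $W_q(\lambda)$}

We now define the Weyl modules, describe the functions that are dual to them, and state the main result. Fix a dominant integral weight $\lambda$.

Let $M(\lambda)$ be the universal module generated by a vector $v_\lambda$ of weight $\lambda$ that is killed by all the $x^+_{i,r}$. Then $M(\lambda)\cong\bU^-\otimes H$, where $H=\bK[h_{i,r}:r\neq0]$, and $H$ acts on the right by endomorphisms.

\begin{defn}
The \emph{Weyl module} $W_q(\lambda)$ is the quotient of $M(\lambda)$ by the submodule generated by the weight spaces of weight $\lambda-(\lambda_i+1)\alpha_i$, $i\in I$.
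\end{defn}

Put
\[
A^+=\bigotimes_i\bK[t_{i,1},\dots,t_{i,\lambda_i}]^{\Sigma_{\lambda_i}},\qquad
\pi_i(z)=\prod_b(z-t_{i,b}),
\]
and let $A$ be obtained from $A^+$ by inverting the $\pi_i(0)$. The map $h_{i,r}\mapsto\sum_bt_{i,b}^r$ makes $A$ a quotient of $H$. Let $\fa_{i,k}\subset A\otimes\Lambda_k$ be the ideal of functions that vanish at $(t_{i,1},\dots,t_{i,k})$; for $k>\lambda_i$ it is the unit ideal. The quotient by $\fa_{i,k}$ is free of rank $\binom{\lambda_i}{k}$ over $A$. A polynomial in one variable is \emph{admissible} if it is monic and its constant term is invertible.

The next result is essentially in \cite{CP1} when $\fg$ is finite-dimensional. As there, a module is integrable if all the $x^\pm_{i,r}$ act locally nilpotently.

\begin{prop}\label{pres}\hfill
\begin{enumerate}
\item[(i)] The action of $H$ on $W_q(\lambda)$ factors through $A$, and
\[
W_q(\lambda)\cong(\bU^-\otimes A)\Big/\sum_{i,k}\bU^-x_i(\fa_{i,k}).
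\]
\item[(ii)] $W_q(\lambda)$ is the largest integrable quotient of $M(\lambda)$.
\item[(iii)] For each $v\in W_q(\lambda)$ there is an admissible $P\in A[z]$ such that $x_i(Pg)v=0$ for all $i$ and all $g\in A[z^{\pm1}]$. Hence each weight space is generated over $A$ by finitely many vectors $x_{\mathbf i}(g)v_\lambda$ with $g$ a polynomial over $\bK$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Fix $i$, and put $m=\lambda_i$. For $g\in H\otimes\Lambda_k$, write $\langle g\rangle=x_i(g)v_\lambda\in M(\lambda)$. Put $\xi_r=h_{i,r}-\sum_{a\le k}z_a^r$ and $\Theta=(\Psi^+-\Psi^-)/(q-q^{-1})$, where
\[
\Psi^+=q^m\exp\sum_{r>0}\frac{1-p^r}{r}\xi_rz^{-r},\qquad
\Psi^-=q^{2k-m}\exp\sum_{r>0}\frac{1-p^{-r}}{r}\xi_{-r}z^r.
\]
If $q=1$, take $\Theta=\sum_r\xi_rz^{-r}$, with $\xi_0=m-k$. Moving $\psi^\pm_i(z)$ to the right past the factor with variable $z_a$ multiplies by $(pz-z_a)/(z-pz_a)$. So Lemma~\ref{hecke}(ii) gives, for $g\in H\otimes\Lambda_{k+1}$,
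\begin{equation}\label{raise}
x^+_{i,r}\langle g\rangle=(1+p+\dots+p^k)\big\langle\operatorname{CT}_z\,z^rg(z_1,\dots,z_k,z)\Theta\big\rangle,
\end{equation}
where $\operatorname{CT}_z$ is the constant term. For $q=1$ this follows directly from the relations.

Let $J_k$ be the set of $g\in H\otimes\Lambda_k$ such that $\langle g\rangle$ vanishes in $W_q(\lambda)$. It is an ideal, since $h_{i,r}$ acts on $\langle g\rangle$ by multiplying $g$ by $h_{i,r}-(1+q^{2r})\sum_az_a^r$. As $1\in J_{m+1}$, \eqref{raise} shows that $J_m$ contains the coefficients of $\Theta$, and hence all the $\xi_r$. So $J_m$ contains every polynomial $f$ in the $h_{i,r}$ that vanishes in $A$. Applying $(x^+_{i,0})^m$ to $(x^-_{i,0})^mfv_\lambda$ shows that $f\in J_0$. Thus $H$ acts through $A$.

Define $\varepsilon^k_n$ by $\sum_n(-u)^n\varepsilon^k_n=\exp(-\sum_{r>0}\xi_ru^r/r)$, and call this series $\varepsilon(u)$. We have $\varepsilon^{k+1}_n=\sum_j(-z)^j\varepsilon^k_{n-j}$ with $z=z_{k+1}$, and $\varepsilon(u)\Psi^+(u^{-1})=q^m\varepsilon(pu)$. It follows that
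\[
\operatorname{CT}_z\,z\,\varepsilon^{k+1}_n\Theta=q^{m-n-1}[n+1]\,\varepsilon^k_{n+1}.
\]
For $q=1$ this is Newton's identity. By \eqref{raise} and downward induction, $\varepsilon^k_n\in J_k$ for $n>m-k$. Over $A$, the vanishing of these elements says that $\prod_a(z-z_a)$ divides $\pi_i(z)$, so they generate $\fa_{i,k}$. Thus $x_i(\fa_{i,k})v_\lambda=0$ in $W_q(\lambda)$.

It remains to see that $\sum\bU^-x_i(\fa_{i,k})v_\lambda$ is a submodule of $M(\lambda)\otimes_HA$. It suffices to show that $x^+_{i,r}$ takes $\langle\fa_{i,k+1}\rangle$ into $\langle\fa_{i,k}\rangle$ for $k\le m$. At $z_a=t_{i,a}$, the $\Psi^\pm$ are the two expansions of $q^m\prod_{b>k}(z-pt_{i,b})/(z-t_{i,b})$. So, also when $q=1$, the series $\Theta$ is a linear combination of the $\sum_{r\in\bZ}(t_{i,b}/z)^r$ with $b>k$. The claim now follows from \eqref{raise}.

(ii) By the representation theory of $sl_2$, an integrable quotient has no weight $\lambda-(\lambda_i+1)\alpha_i$. Conversely, \eqref{serre} and Lemma~\ref{hecke}(i) give $\bU^-_{n\alpha_i}x^-_{j,r}\subset\bU^-\bU^-_{(n+a_{ij})\alpha_i}$ for $j\neq i$ and $n\geq-a_{ij}$. So every vector of $W_q(\lambda)$ is killed by $\bU^-_{n\alpha_i}$ for large $n$.

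(iii) For $v_\lambda$, take $P=\prod_i\pi_i$. Suppose that $P$ works for $v$. The map $g\mapsto x_{(j,i)}(g)v$ kills the multiples of $P(z_1)$ and, by \eqref{quad}, those of $(z_2-q_{ij}z_1)P(z_2)$. It therefore kills the multiples of $P(z_2)P(z_2/q_{ij})$. The result follows by induction.
\end{proof}

Let $\bpi:A\to F$ be a $\bK$-algebra homomorphism to a field. The \emph{local Weyl module} is $W_q(\bpi)=W_q(\lambda)\otimes_AF$. In the rest of this section $C$ denotes either $A$ or $F$.

For $\beta=\sum\beta_i\alpha_i\in Q^+$, take $\beta_i$ variables of colour $i$ for each $i$. Let $\cP_\beta$ be the ring of polynomials over $\bK$ that are symmetric in the variables of each colour. Let $\cR_\beta(C)$ consist of the fractions $R/\prod_zP(z)$, where $R\in C\otimes\cP_\beta$, $P\in C[z]$ is admissible, and the product is over all the variables. These spaces are zero if $\beta\notin Q^+$.

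A \emph{string} of colour $i$, length $k$ and parameter $u$ is the specialization of $k$ variables of colour $i$ to $u,p_iu,\dots,p_i^{k-1}u$. For $i\neq j$, a \emph{wheel} consists of a variable $w$ of colour $j$ and a string of colour $i$, length $1-a_{ij}$ and parameter $q_{ij}w$. Let $\cE_\beta(C)\subset\cR_\beta(C)$ and $\cS_\beta\subset\cP_\beta$ be the subspaces of functions that vanish on all wheels.

Choose signs $\epsilon_{ij}=-\epsilon_{ji}$ for $i\neq j$. For $z$ of colour $i$ and $y$ of colour $j$, put
\[
\omega(z,y)=\frac{y-z}{y-p_iz}\quad(i=j),\qquad\omega(z,y)=\frac{\epsilon_{ij}}{y-q_{ij}z}\quad(i\ne j).
\]
Let $\Res_z$ be the sum of the residues at the non-zero poles in $z$ that do not depend on the other variables. Define $x^-_{i,r}:\cR_\beta(C)\to\cR_{\beta-\alpha_i}(C)$ by
\begin{equation}\label{act}
x^-_{i,r}G=\Res_z\,z^rG\prod_{y\ne z}\omega(z,y),
\end{equation}
where $z$ is one of the variables of colour $i$. Note that $\Res_zf/P(z)$ is the coefficient of $z^{\deg P-1}$ in the reduction of $f$ modulo $P$, and that $y-cz$ is invertible modulo $P(z)$ once $P(y/c)$ is inverted. So \eqref{act} is well defined over $A$ and commutes with $\bpi$. Since $\prod_y\omega(z,y)$ is invertible modulo $P(z)$, a function that is killed by all the $x^-_{i,r}$ is a polynomial.

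\begin{prop}\label{module}
The operators \eqref{act} satisfy \eqref{quad}. Let $S(g)$ be the linear combination of the left-hand sides of \eqref{serre} given by a Laurent polynomial $g(z_1,\dots,z_s,w)$ symmetric in the $z_a$. Then
\begin{equation}\label{wheel}
S(g)G=\pm\Res_w\Big(gG\prod_y\omega(w,y)\prod_{a,y}\omega(z_a,y)\Big)\Big|_{z_a=p_i^{a-1}q_{ij}w},
\end{equation}
where $y$ runs over the other variables. Hence $\cE(C)=\bigoplus_\beta\cE_\beta(C)$ is a $\bU^-$-module.
\end{prop}

\begin{proof}
The function $(w-q_{ij}z)\omega(z,w)$ is a polynomial, and it changes sign when the roles of $z$ and $w$ are exchanged. Once the pole linking $z$ and $w$ is removed, the two residues commute. This gives \eqref{quad}.

For a suitable admissible $P$, both sides of \eqref{wheel} vanish on the ideal generated by $P(w)$ and the $P(z_a)$. So we can assume that $g$ is a polynomial. There are then no poles at $0$. Each iterated residue is thus the coefficient of $(wz_1\cdots z_s)^{-1}$ in the expansion in which these variables are large, increase in the order in which their residues are taken, and are smaller than the $y$. Expand the bracket in \eqref{wheel} in this way. The coefficient of a monomial in the $y$ is a sum of homogeneous Laurent polynomials, one of each degree, symmetric in the $z_a$. Applying Lemma~\ref{delta} to each gives \eqref{wheel}.

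Finally, \eqref{act} commutes with restricting variables other than $z$ to a wheel, so it preserves $\cE(C)$.
\end{proof}

Put $\Pi=\prod_z\pi_{i(z)}(z)$, where $i(z)$ is the colour of $z$. We say that $G\in\cR_\beta(C)$ satisfies the \emph{string condition} if $\Pi G$ is a polynomial whose restriction to any string, of colour $i$, length $k$ and parameter $u$, is divisible by
\begin{equation}\label{frame}
\pi_i(u)\pi_i(p_iu)\cdots\pi_i(p_i^{k-2}u).
\end{equation}
Equivalently, for all $k\ge1$, the restriction of $G$ multiplied by $\pi_i(p_i^{k-1}u)$ is a polynomial in $u$. Let $\cT_\beta(C)$ be the set of $G\in\cE_\beta(C)$ that satisfy the string condition. Let $\cT^+_\beta\subset\cT_\beta(A)$ consist of those $G$ for which $\Pi G$ has coefficients in $A^+$.

The \emph{shuffle product} of $G\in\cR_\beta(C)$ and $R\in C\otimes\cP_\gamma$ is
\[
G*R=\sum G(Z')R(Z'')\prod_{z\in Z',\,y\in Z''}\omega(z,y)^{-1},
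\]
summed over the splittings of the variables into sets $Z',Z''$ of types $\beta,\gamma$. By symmetry, the simple poles at $y=z$ cancel, so $G*R\in\cR_{\beta+\gamma}(C)$.

\begin{prop}\label{shuffle}
We have $x^-_{i,r}(G*R)=(x^-_{i,r}G)*R$. If $G$ satisfies the string condition, so does $G*R$. If $G$ and $R$ vanish on wheels, so does $G*R$.
\end{prop}

\begin{proof}
In \eqref{act}, only the terms with $z\in Z'$ contribute, and in these the factors linking $z$ to $Z''$ cancel. This proves the first statement.

Let $q\ne1$. We can specialize term by term, and a term vanishes if $y=q_{i(z)i(y)}z$ for some $z\in Z'$, $y\in Z''$. So, in a non-zero term, $Z'$ meets a string in a final segment, and the string condition follows from its second form. The entries of a wheel form a cycle in which each is related to the next in this way, so a wheel must lie entirely in $Z'$ or in $Z''$. If $q=1$, then $\omega^{-1}$ is $1$ for equal colours and $\pm(y-z)$ for different colours, and both statements are clear.
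\end{proof}

\begin{prop}\label{strings}
The elements $x_i(\fa_{i,k})$ kill $\cT_\beta(A)$. Conversely, an element of $\cE_\beta(F)$ that is killed by all of them lies in $\cT_\beta(F)$.
\end{prop}

\begin{proof}
Let $G\in\cT_\beta(A)$, and work over the field of rational functions in the $t_{i,b}$. The poles of $G$ in a variable $z$ of colour $i$ are simple and lie at the roots $t$ of $\pi_i$. By the condition for strings of length two, $\Pi G|_{z=t}$ is divisible by $y-p_it$ for every other variable $y$ of colour $i$. So, in the variables of colour $i$, the residue of $G\prod_y\omega(z,y)$ at $t$ satisfies the conditions for strings of length one and two, with $\pi_i(z)/(z-t)$ in place of $\pi_i$. By induction, $x_i(g)G$ is a linear combination of the values of $g$ at $k$-tuples of distinct roots. These vanish if $g\in\fa_{i,k}$.

For the converse, fix $i$. If $y$ has another colour, $\omega(z,y)^{-1}$ is a polynomial. Multiplying $g\in\fa_{i,k}$ by $\prod_{a,y}\omega(z_a,y)^{-1}$ removes these factors from $x_i(g)G$. We can therefore adjoin such $y$ to $F$ and assume that $\fg=sl_2$.

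Let $G\neq0$, and let $k$ be maximal such that $\bU^-_{k\alpha}G\neq0$. Then $h\mapsto x(h)G$ is a linear map from $L=(F\otimes\Lambda_k)/F\fa_k$ to polynomials. For $g\in\cP_{k\alpha}$, put
\[
G_g=g\prod_{a\ne b}(z_a-pz_b)\Big/\prod_a\pi(z_a).
\]
This vanishes on strings of length two, so by the first part it is killed by all the $x(\fa_l)$. Let $\Delta$ be the Vandermonde determinant. The antisymmetrization of $\prod_{a<b}(z_a-pz_b)$ is a non-zero multiple of $\Delta$. So, for $h\in\Lambda_k$, the scalar $x(h)G_g$ is a fixed non-zero multiple of
\[
\Res_{z_k}\cdots\Res_{z_1}(h\Delta)(g\Delta)\Big/\prod_a\pi(z_a).
\]
This is the $k$th exterior power of the perfect residue pairing on $F[z]/(\pi)$, so it has rank $\binom{\deg\pi}{k}=\dim L$. Hence the $G_g$ give a spanning set of $L^*$.

By Proposition~\ref{shuffle} and Lemma~\ref{hecke}(i), we can now subtract from $G$ a sum of products $G_g*R$ so that the difference is killed by $\bU^-_{k\alpha}$. These products satisfy the string condition and are killed by the $x(\fa_l)$. The result follows by induction on $k$.
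\end{proof}

Since $\cE_0(A)=A$, Propositions \ref{pres}(i) and \ref{strings} give a map
\[
\eta:\cT_\beta(A)\to\Hom_A(W_q(\lambda)_{\lambda-\beta},A),\qquad\eta(G)(Xv_\lambda)=XG\quad(X\in\bU^-_\beta).
\]
We can now state our main result.

\begin{thm}\label{main}
Let $\fg$ be any symmetrizable Kac--Moody algebra and $\lambda$ any dominant integral weight.
\begin{enumerate}
\item[(i)] Every weight space of $W_q(\lambda)$ is a free $A$-module of finite rank.
\item[(ii)] The map $\eta$ induces an isomorphism
\[
\cT_\beta(A)\Big/\sum_{\gamma\ne0}\cT_{\beta-\gamma}(A)*\cS_\gamma\ \cong\ \Hom_A(W_q(\lambda)_{\lambda-\beta},A).
\]
\item[(iii)] For every $\bpi$, we have $\ch W_q(\bpi)=e^\lambda\prod_i\chi_i^{\lambda_i}$, where $e^{\varpi_i}\chi_i$ is the character of any local Weyl module of highest weight $\varpi_i$.
\end{enumerate}
\end{thm}

For $sl_2$ we have $\chi=1+e^{-\alpha}$, and we recover the rank $2^m$ of \cite{CP2}. Parts (i) and (ii) rest on two lemmas, which are proved in the next section. Part (iii) is contained in Theorem~\ref{char}.

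\begin{lem}\label{extend}
Every linear form on $W_q(\bpi)_{\lambda-\beta}$ is given by $Xv_\lambda\mapsto XG$ for some $G\in\cT_\beta(F)$.
\end{lem}

\begin{lem}\label{lift}
The image of $\cT_\beta^+$ under $\bpi$ spans $\cT_\beta(F)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}\textup{(i), (ii)}]
Write $W_\beta=W_q(\lambda)_{\lambda-\beta}$ and $W_\beta^\vee=\Hom_A(W_\beta,A)$. Let $\mathfrak m$ be a maximal ideal of $A$, and take $F=A/\mathfrak m$. By the two lemmas, there are $G_1,\dots,G_d\in\cT_\beta^+$ such that $(\eta(G_1),\dots,\eta(G_d)):W_\beta\to A^d$ is an isomorphism modulo $\mathfrak m$. By Nakayama's lemma, its localization at $\mathfrak m$ is surjective. It therefore splits, and its kernel is finitely generated and vanishes modulo $\mathfrak m$. So the localization is an isomorphism.

Thus $W_\beta$ is projective, and $\eta(\cT^+_\beta)$ generates $W_\beta^\vee$. Finitely generated projective modules over a ring $\bK[y_1,\dots,y_a,y_{a+1}^{\pm1},\dots,y_b^{\pm1}]$ are free \cite{Sw}, and $A$ is such a ring. This proves (i).

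Let $\cF_k\subset\cT_\beta(A)$ be the subspace killed by $\bU^-_\gamma$ for all $\gamma$ of height greater than $k$. If $G\in\cF_k$, and $X\in\bU^-_\gamma$ with $\gamma$ of height $k$, then $XG$ is killed by all the $x^-_{i,r}$, so it lies in $A\otimes\cS_{\beta-\gamma}$. This gives an injective map
\begin{equation}\label{gr}
\cF_k/\cF_{k-1}\longrightarrow\bigoplus_{\operatorname{ht}\gamma=k}W_\gamma^\vee\otimes_\bK\cS_{\beta-\gamma}.
\end{equation}
By Proposition~\ref{shuffle}, it takes $G'*R$ to $\eta(G')\otimes R$ for $G'\in\cT_\gamma(A)$, $R\in\cS_{\beta-\gamma}$. So these products span $\cF_k/\cF_{k-1}$. Since $\ker\eta=\cF_{\operatorname{ht}\beta-1}$, part (ii) follows.
\end{proof}

\section{Proof of Lemmas \ref{extend} and \ref{lift}}

\begin{proof}[Proof of Lemma \ref{extend}]
Let $V_\gamma=W_q(\bpi)_{\lambda-\gamma}$, and let $\phi$ be a linear form on $V_\beta$. We construct linear maps $f:V_\gamma\to\cE_{\beta-\gamma}(F)$ that commute with the $x^-_{i,r}$, with $f=\phi$ on $V_\beta$. Then $f(v_\lambda)$ represents $\phi$, and it lies in $\cT_\beta(F)$ by Proposition~\ref{strings}.

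We use downward induction on $\gamma\le\beta$. For each vector $v$ in a basis of $V_\gamma$, with $\gamma<\beta$, we must find $G\in\cE_{\beta-\gamma}(F)$ such that
\begin{equation}\label{ML}
x^-_{i,r}G=f(x^-_{i,r}v)\qquad\text{for all }i,r.
\end{equation}

We first solve \eqref{ML} in $\cR_{\beta-\gamma}(F)$. By partial fractions, a function with admissible denominators in each variable is uniquely a sum of components indexed by the sets $S$ of variables. The $S$-component is a proper fraction in each variable of $S$, and a polynomial in the others.

Let $z$ be a variable of colour $i$. By Proposition~\ref{pres}(iii), the map $g\mapsto f(x_i(g)v)$ factors through $F[z^{\pm1}]/(P)$ for some admissible $P$. So there is a unique such function $G_z$, which is a proper fraction in $z$ and satisfies
\[
\Res_z\,gG_z\prod_{y\neq z}\omega(z,y)=f(x_i(g)v)\qquad\text{for all }g\in F[z^{\pm1}].
\]
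Let $w$ be a second variable, of colour $j$. Applying $f$ to the relation \eqref{quad} on $v$ gives
\[
\Res_w\Res_z\,g\theta\,(G_z-G_w)\prod_{y\ne z,w}\omega(z,y)\omega(w,y)=0\qquad\text{for all }g(z,w),
\]
where $\theta=1$ if $i\ne j$ and $\theta=w-z$ if $i=j$. The product is invertible modulo the denominators, so it can be omitted. So can $\theta$: if $i=j$, the equation covers all antisymmetric test functions, and the symmetric ones give zero because $G_z-G_w$ is antisymmetric in $z,w$.

Thus $G_z$ and $G_w$ have the same $S$-component whenever $z,w\in S$. Let $G$ have the same $S$-component as $G_z$ whenever $z\in S$, and component zero for $S=\emptyset$. Then $G$ is symmetric in each colour and satisfies \eqref{ML}.

We now correct $G$ so that it vanishes on wheels. Consider its restriction to a wheel. By \eqref{ML}, we have $S(w^r)G=f(S(w^r)v)=0$ for all $r$. So by \eqref{wheel} the restriction has no pole in $w$. It has no pole in any other variable either, because each $x^-_{l,r}G$ vanishes on the wheel. Hence the restriction is a polynomial.

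Let $\rho$ be the map that restricts a function to one wheel for each pair $(i,j)$. On $F\otimes\cP_{\beta-\gamma}$, it is a homomorphism of graded modules to a direct sum of polynomial rings. Let $B$ be its cokernel, and let $D=\prod_zP(z)$ be a denominator of $G$. The class of $\rho(G)$ in $B$ is killed by $D$, since $D\rho(G)=\rho(DG)$. But $B$ is non-negatively graded and $D$ has non-zero constant term, so $D$ acts injectively on $B$. Hence $\rho(G)=\rho(G_0)$ for some $G_0\in F\otimes\cP_{\beta-\gamma}$. Then $G-G_0$ vanishes on wheels and still satisfies \eqref{ML}.
\end{proof}

To prove Lemma~\ref{lift}, we construct a basis of $\cT^+_\beta$ that survives every specialization. We begin with one colour. Let $C$ be a unique factorization domain containing $\bK$.

For a partition $\nu$ of $n$, let $\varphi_\nu$ specialize $n$ variables to strings of lengths $\nu_a$ and parameters $u_a$. It takes symmetric polynomials into $C[u]^{\Sigma_\nu}$, where $\Sigma_\nu$ permutes the $u_a$ with equal $\nu_a$. Let $\succ$ be the lexicographic order on partitions, which refines the dominance order.

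Call a sequence of non-zero polynomials $N_k\in C[u]$, $k\geq1$, \emph{convex} if, with $N_0=N_{-1}=1$, each
\[
n_k(u)=\frac{N_k(u)N_{k-2}(pu)}{N_{k-1}(u)N_{k-1}(pu)}
\]
is a polynomial. In that case $N_k(u)=\prod_{l\le k}\prod_{r=0}^{k-l}n_l(p^ru)$. We put $N_\nu=\prod_aN_{\nu_a}(u_a)$. The sequence \eqref{frame} is convex, and so is any product of convex sequences.

\begin{lem}\label{one}
There are non-zero $e_\nu\in\bK[u]^{\Sigma_\nu}$, each a scalar times a product of $\sum_{a\ne b}\min(\nu_a,\nu_b)$ linear forms $u_a-cu_b$ with $c\ne0$, such that the following hold. Here $N$ is any convex sequence and $R$ denotes a symmetric polynomial over $C$.
\begin{enumerate}
\item[(i)] For each $g\in C[u]^{\Sigma_\nu}$ there is an $R$ such that $\varphi_\mu R=0$ for $\mu\succ\nu$, $\varphi_\nu R=e_\nu N_\nu g$, and $N_\mu$ divides $\varphi_\mu R$ for all $\mu$.
\item[(ii)] If $\varphi_\mu R=0$ for all $\mu\succ\nu$, then $e_\nu$ divides $\varphi_\nu R$.
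\item[(iii)] Let $0\ne d\in C$. If $dN_\mu$ divides $\varphi_\mu R$ for all $\mu\succ\nu$, then $\varphi_\nu R$ lies in the ideal $(e_\nu,dN_\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\nu'$ be the conjugate partition. Summing over the splittings of the variables into sets $Z_1,Z_2,\dots$ of sizes $\nu'_1,\nu'_2,\dots$, put
\[
R=\sum h\cdot\prod_{l\le c}\prod_{z\in Z_c}n_l(z)\cdot\prod_c\prod_{\substack{z,y\in Z_c\\ z\ne y}}(y-pz)\cdot\prod_{c<c'}\prod_{\substack{z\in Z_c\\ y\in Z_{c'}}}\frac{y-pz}{y-z},
\]
where $h(Z_1,Z_2,\dots)$ is a polynomial symmetric in each $Z_c$. This is a symmetric polynomial, and we can apply $\varphi_\mu$ term by term.

If $q\neq1$, a term survives only if the index $c$ strictly decreases along each string. If $q=1$, the same is true after reordering each string. Hence the first $k-l+1$ entries of a string of length $k$ have $c\ge l$, and the term contains the factor $N_\mu$. Its denominator is a product of forms $u_a-cu_b$, which are prime to $N_\mu$. So $N_\mu$ divides $\varphi_\mu R$.

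A surviving term determines a $0$--$1$ matrix with row sums $\mu$ and column sums $\nu'$. Such a matrix exists only if $\nu$ dominates $\mu$, and it is unique if $\mu=\nu$. In the latter case $Z_c=\{p^{\nu_a-c}u_a:\nu_a\ge c\}$ and the second factor is $N_\nu$. There is one such term if $q\neq1$, and there are $\prod_a\nu_a!$ equal terms if $q=1$.

Define $e_\nu$ to be $\varphi_\nu R$ for $h=1$ and $N=1$. It is a polynomial, and also a non-zero ratio of products of forms $u_a-cu_b$, of the stated degree. Finally, by triangularity, the power sums of the sets $Z_c$ span those of the sets $\{u_a:\nu_a=c\}$. So $h$ can be chosen to specialize to any $g$.

(ii) Take $N=1$, and let $g$ run over a homogeneous basis of $\bK[u]^{\Sigma_\nu}$ for each $\nu$. The resulting $R$ can be taken homogeneous, and they are linearly independent by triangularity. Put $(\tau)_m=\prod_{r=1}^m(1-\tau^r)$, and let $m_k(\nu)$ be the number of parts equal to $k$. We have $\deg e_\nu=\sum_c\nu_c'^{\,2}-n$, and Hall's identity \cite{Hall} states that
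\[
\sum_{\nu\vdash n}\frac{\tau^{\sum_c\nu_c'^{\,2}-n}}{\prod_k(\tau)_{m_k(\nu)}}=\frac1{(\tau)_n}.
\]
So these $R$ form a basis of the symmetric polynomials, over $\bK$ and hence over $C$. Expanding in this basis gives (ii).

(iii) Go down through the $\mu\succ\nu$. If all the higher specializations of $R$ vanish, then $\varphi_\mu R$ is divisible by the coprime elements $e_\mu$ and $dN_\mu$. We can make it zero by subtracting $d$ times a polynomial from (i). This preserves the hypothesis, and changes $\varphi_\nu R$ by a multiple of $dN_\nu$. At the end, (ii) applies.
\end{proof}

We return to several colours. For $i\ne j$, put
\begin{gather*}
B^{ij}_{k,l}(u,u')=\prod_{r=0}^{k-1+a_{ij}}\ \prod_{r'=0}^{l-1}\big(p_i^ru-q_{ij}p_j^{r'}u'\big),\\
N^{ij}_{k,l}(u,u')=N^{ji}_{l,k}(u',u)=\operatorname{lcm}\big(B^{ij}_{k,l}(u,u'),\,B^{ji}_{l,k}(u',u)\big).
\end{gather*}

\begin{lem}\label{convex}
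For fixed $l$, the sequence $N^{ij}_{k,l}$, $k\geq1$, is convex over $\bK[u']$.
\end{lem}

\begin{proof}
Put $p=p_i$, $s=1-a_{ij}$, and
\[
f(u)=\prod_{r'=0}^{l-1}(u-q_{ij}p_j^{r'}u'),\qquad g(u)=\prod_{r'=0}^{l-1+a_{ji}}(p_j^{r'}u'-q_{ij}u).
\]
Then $B^{ij}_{k,l}=\prod_{r=0}^{k-s}f(p^ru)$ and $B^{ji}_{l,k}=\prod_{r=0}^{k-1}g(p^ru)$. Since $q_{ij}^{-2}=p^{s-1}=p_j^{-a_{ji}}$, both $g(u)$ and $g(p^{s-1}u)$ divide $f(u)$.

The sequence $B^{ji}_{l,k}$ is convex in $k$, so it is enough to show that the numerators of the reduced fractions $\delta_k=B^{ij}_{k,l}/B^{ji}_{l,k}$ form a convex sequence. The condition at $k\le s$ holds because the earlier numerators are $1$. For $k>s$, the quotients
\[
\frac{\delta_{k-1}(u)}{\delta_{k-2}(pu)}=\frac{\delta_k(u)}{\delta_{k-1}(pu)}=\frac{f(u)}{g(u)},\qquad
\frac{\delta_{k-1}(pu)}{\delta_{k-2}(pu)}=\frac{f(p^{k-s}u)}{g(p^{k-1}u)}
\]
are polynomials. So along any linear form, the orders of $\delta_{k-2}(pu)$, $\delta_{k-1}(u)$, $\delta_{k-1}(pu)$, $\delta_k(u)$ are $o$, $o+a$, $o+b$, $o+a+b$, with $a,b\ge0$. The required inequality follows from the convexity of $o\mapsto\max(o,0)$.
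\end{proof}

From now on $\nu=(\nu^i)_{i\in I}$ is a family of partitions with $|\nu^i|=\beta_i$, and such families are ordered lexicographically. We define $\varphi_\nu$ and $\Sigma_\nu$ colour by colour, and put $e_\nu=\prod_ie_{\nu^i}$. Taking tensor products of the bases above shows that Lemma~\ref{one}(i) with $N=1$, and Lemma~\ref{one}(ii), remain true.

Let $D_\nu$ be the product of the factors \eqref{frame}, one for each string of $\nu$, and the factors $N^{ij}_{k,l}$, one for each unordered pair of strings of different colours. It is $\Sigma_\nu$-invariant and prime to $e_\nu$.

\begin{prop}\label{basis}
Let $C=A^+$ or $F$, and accordingly let $\cT=\cT^+_\beta$ or $\cT_\beta(F)$.
\begin{enumerate}
\item[(i)] A polynomial $R\in C\otimes\cP_\beta$ lies in $\Pi\cT$ if and only if $D_\nu$ divides $\varphi_\nu R$ for all $\nu$.
\item[(ii)] The map $\varphi_\nu$ takes $\{R\in\Pi\cT:\varphi_\mu R=0\text{ for all }\mu\succ\nu\}$ onto $e_\nu D_\nu C[u]^{\Sigma_\nu}$.
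\end{enumerate}
\end{prop}

\begin{proof}
(i) For sufficiency, take those $\nu$ with at most one string of length greater than one. For necessity, specialize a string of colour $i$ and length $k$, and let $w$ be a free variable of colour $j\ne i$. Then $R$ becomes divisible by $\prod_{r=0}^{k-1+a_{ij}}(p_i^ru-q_{ij}w)$. If $q\ne1$, this is because the factors are distinct and each defines a wheel. If $q=1$, it is because $R$ vanishes when any $1-a_{ij}$ of the $k$ differences $z_a-w$ vanish, so that each monomial of $R$ in these differences involves at least $k+a_{ij}$ of them.

Hence $\varphi_\nu R$ is divisible by every $B^{ij}_{k,l}$, and so by every $N^{ij}_{k,l}$. The factors that make up $D_\nu$ are pairwise coprime, so (i) follows.

(ii) By (i) and Lemma~\ref{one}(ii), the image is contained in the stated space. Given $g\in C[u]^{\Sigma_\nu}$, choose $R\in C\otimes\cP_\beta$ with $\varphi_\mu R=0$ for $\mu\succ\nu$ and $\varphi_\nu R=e_\nu D_\nu g$. We correct $R$ by going down through the $\mu\prec\nu$. Suppose that $D_{\mu'}$ divides $\varphi_{\mu'}R$ for all $\mu'\succ\mu$.

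Fix $i$, specialize the other colours according to $\mu$, and adjoin their parameters to $C$. As a function of the $i$th partition, $D$ then has the form $dN_{\mu^i}$, where $N$ is convex by Lemma~\ref{convex}. So Lemma~\ref{one}(iii) gives $\varphi_\mu R\in(e_{\mu^i},D_\mu)$. We claim that
\begin{equation}\label{cap}
\bigcap_i(e_{\mu^i},D_\mu)=(e_\mu,D_\mu).
\end{equation}
Let $\ell,\ell'$ be linear factors of $e_{\mu^i},e_{\mu^j}$, where $i\neq j$. No factor of $D_\mu$ vanishes identically on $\ell=\ell'=0$, since these equations only relate parameters of equal colour. Hence $\ell$ is not a zero divisor modulo $D_\mu$, and $\ell'$ is not a zero divisor modulo $(\ell,D_\mu)$. Now $C[u]/(\prod_{i\neq j}e_{\mu^i},D_\mu)$ has a filtration with quotients $C[u]/(\ell,D_\mu)$, so $e_{\mu^j}$ is not a zero divisor on it. This gives \eqref{cap}, by induction on the number of colours.

Thus $\varphi_\mu R=e_\mu g'+D_\mu g''$. By averaging, we can assume that $g'$ is $\Sigma_\mu$-invariant. Subtract from $R$ a polynomial whose image under $\varphi_\mu$ is $e_\mu g'$ and whose higher specializations vanish. The divisibility condition now holds at $\mu$, and nothing has changed above $\mu$. After the last step, $R\in\Pi\cT$ by (i).
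\end{proof}

\begin{proof}[Proof of Lemma \ref{lift}]
For each $\nu$, and each $g$ in a basis of $\bK[u]^{\Sigma_\nu}$, Proposition~\ref{basis}(ii) gives $R_{\nu,g}\in\Pi\cT^+_\beta$ with highest non-zero specialization $e_\nu D_\nu g$. The same proposition shows that the $R_{\nu,g}$ form a basis of $\Pi\cT^+_\beta$ over $A^+$, and that their images form a basis of $\Pi\cT_\beta(F)$ over $F$.
\end{proof}

\section{The character}

For $i,j\in I$ and $k,l\ge1$, put
\[
c_{ik,il}=2\min(k,l),\qquad c_{ik,jl}=\deg N^{ij}_{k,l}-kl\quad(i\ne j).
\]
The equations
\begin{equation}\label{nahm}
1-Y_{i,k}=e^{-k\alpha_i}\prod_{j,l}Y_{j,l}^{\,c_{ik,jl}}
\end{equation}
determine recursively unique power series $Y_{i,k}$ in the $e^{-\alpha_j}$ with constant term $1$.

\begin{thm}\label{char}
For every $\bpi$, we have $\ch W_q(\bpi)=e^\lambda\prod_{i\in I}\prod_{k\ge1}Y_{i,k}^{-\lambda_i}$.
\end{thm}

\begin{proof}
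Give the variables and the $t_{i,b}$ degree one. Grade $\cT_\beta^+$ and $\cS_\beta$ by the total degree minus $\sum_{i<j}\beta_i\beta_j$; the shuffle product is then homogeneous. Let $V_\gamma=\eta(\cT^+_\gamma)$, a graded quotient of $\cT^+_\gamma$.

We claim that \eqref{gr} takes $\cF_k\cap\cT^+_\beta$ onto $\bigoplus_\gamma V_\gamma\otimes\cS_{\beta-\gamma}$. The image contains this space by Proposition~\ref{shuffle}. Conversely, let $G\in\cT^+_\beta$, and split the variables into sets $Z',Z''$ of types $\gamma,\beta-\gamma$. For $X\in\bU^-_\gamma$, we obtain $XG$ by applying $X$, in the variables $Z'$ alone, to $G\prod_{z\in Z',y\in Z''}\omega(z,y)$. When this function is expanded at $y=\infty$ for all $y\in Z''$, its coefficients lie in $\cT^+_\gamma$. So each coefficient of $XG$, as a function of $X$, lies in $V_\gamma$. This proves the claim.

Write $h(\cdot)$ for Hilbert series in $\tau$. The claim gives
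\begin{equation}\label{hilb}
\sum_\beta h(\cT^+_\beta)e^{-\beta}=\Big(\sum_\gamma h(V_\gamma)e^{-\gamma}\Big)\Big(\sum_\beta h(\cS_\beta)e^{-\beta}\Big).
\end{equation}
If $g$ is a polynomial over $\bK$, then $\eta(G)$ takes $x_{\mathbf i}(g)v_\lambda$ into $A^+$ for all $G\in\cT^+_\gamma$, since the residues are then coefficients of an expansion at infinity. By Proposition~\ref{pres}(iii), $V_\gamma$ embeds in a free $A^+$-module of finite rank, so it is finitely generated. Since $A^+$ is a polynomial ring, $h(V_\gamma)/h(A^+)$ is a Laurent polynomial whose value at $\tau=1$ is the rank of $V_\gamma$. As $V_\gamma$ generates $W_\gamma^\vee$, this rank is $\dim W_q(\bpi)_{\lambda-\gamma}$.

Let $s$ run over the pairs $(i,k)$. For a finitely supported family $m=(m_s)$ of non-negative integers, put
\[
c(m)=\tfrac12\sum_{s,s'}c_{s,s'}m_sm_{s'}-\tfrac12\sum_sc_{s,s}m_s,\qquad
\Phi(y)=\sum_m\tau^{c(m)}\prod_s\frac{y_s^{m_s}}{(\tau)_{m_s}}.
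\]
Suppose that $\nu$ has $m_{i,k}$ strings of colour $i$ and length $k$. Then $e_\nu D_\nu/\Pi$ has degree $c(m)-\sum\lambda_im_{i,k}$ in our grading. By Proposition~\ref{basis}, the left-hand side of \eqref{hilb} is $h(A^+)\Phi(y)$ at $y_{i,k}=\tau^{-\lambda_i}e^{-k\alpha_i}$. The last factor of \eqref{hilb} is the case $\lambda=0$.

For a family of integers $b=(b_s)$, put $\Phi_b(y)=\Phi(\tau^by)/\Phi(y)$, where $\tau^by=(\tau^{b_s}y_s)$. We have shown that $e^{-\lambda}\ch W_q(\bpi)$ is the value of $\Phi_b$ at $\tau=1$ and $y_{i,k}=e^{-k\alpha_i}$, where $b_{i,k}=-\lambda_i$.

Let $1_s$ be the $s$th unit vector and $c_s=(c_{s,s'})_{s'}$. Since $c(m+1_s)=c(m)+\sum_{s'}c_{s,s'}m_{s'}$, we have
\[
\Phi_{1_s}=1-y_s\Phi_{c_s},\qquad\Phi_{b+b'}(y)=\Phi_b(\tau^{b'}y)\,\Phi_{b'}(y).
\]
Give $y_{i,k}$ degree $k$, so that only finitely many $b_s$ affect a given degree. By induction on the degree, these identities show that every $\Phi_b$ has coefficients in $\bZ[\tau^{\pm1}]$. At $\tau=1$ they give $\Phi_b=\prod_s\Phi_{1_s}^{b_s}$, and show that the $\Phi_{1_s}$ solve \eqref{nahm}. The theorem follows.
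\end{proof}

The exponents usually have a closed form. If $q=1$, then clearly
\begin{equation}\label{min}
c_{ik,jl}=-\min(kl,\ |a_{ij}|\,l,\ |a_{ji}|\,k)\qquad(i\ne j).
\end{equation}
The same formula holds for $q\ne1$ whenever one of $a_{ij},a_{ji}$ divides the other, because one of $B^{ij}_{k,l},B^{ji}_{l,k}$ then divides the other. To see this, we can assume that neither is constant and that $d_j=nd_i$. Up to a common power of $q$, the generating functions of their zeros are $[k+a_{ij}]_i[l]_j$ and $[k]_i[l+a_{ji}]_j$. The difference is $[-a_{ji}]_j[k-nl]_i$, whose coefficients all have the same sign. So \eqref{min} holds, and the classical and quantum characters agree, in all finite, affine and symmetric types.

Suppose that $\fg$ is untwisted affine, and not of type $A_1^{(1)}$. The presentation of \cite{MRY} identifies $\bU_1$ with the enveloping algebra of the toroidal Lie algebra, with the central element of the added loop direction set to zero. Kodera \cite{Ko} showed that the local Weyl modules of highest weight $\varpi_0$ have character $\ch L(\varpi_0)\prod_{n>0}(1-e^{-n\delta})^{-1}$, where $L(\varpi_0)$ is the basic $\fg$-module. By Theorem~\ref{main}, every local Weyl module of highest weight $\ell\varpi_0$, classical or quantum, has character
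\[
\big(\ch L(\varpi_0)\big)^\ell\prod_{n>0}(1-e^{-n\delta})^{-\ell}.
\]

\section{Roots of unity: a conjecture}

We end with the values of $q$ that our argument does not reach. Let $q$ be an indeterminate, and let $\bU_{\mathrm{res}}$ be the restricted $\bZ[q,q^{-1}]$-form of $\bU_q$, defined as in \cite[\S1.2]{N} using divided powers of the $x^\pm_{i,r}$. Specialize $q$ to a root of unity $\zeta$. Let $W_\zeta(\bpi)$ be the universal module with highest weight $\lambda$ and Drinfeld polynomials $\bpi$ in which no $\lambda-k\alpha_i$ with $k>\lambda_i$ is a weight.

\medskip\noindent{\bf Conjecture.} The character of $W_\zeta(\bpi)$ is that given by Theorem~\ref{char} for generic $q$.

\medskip
We have not proved this. The proofs of Lemmas \ref{hecke} and \ref{one} divide by quantum integers, and Lemma~\ref{extend} relies on a presentation of $\bU^-$ that does not involve divided powers. Both steps would need integral versions.

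\end{document}
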